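\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CV}{{\mathcal V}}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Best approximation on the triangle by counting]
{Best polynomial approximation on the triangle by a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E_n(f)_{\alpha,\beta,\gamma}$ be the distance from $f$ to the polynomials of degree at most $n$
in the $L^2$ space of the weight $x^\alpha y^\beta(1-x-y)^\gamma$, $\alpha,\beta,\gamma>-1$, on the
triangle. Feng, Krattenthaler and Xu bounded this distance by $c\,n^{-r}$ times the errors of best
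approximation of the $r$-th derivatives of $f$ along the three edges. We prove their theorem using only
integration by parts and the pigeonhole principle. The proof gives $c=4^r$ for all values of the
parameters, and it applies to the simplex of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns approximation by polynomials, in the mean square, on the triangle
$$
  \triangle:=\{(x,y): x\ge0,\ y\ge0,\ z\ge0\},\qquad z:=1-x-y.
$$
For $\ka=(\alpha,\beta,\gamma)$ with $\alpha,\beta,\gamma>-1$, the Jacobi weight and its inner product are
$$
  \varpi_\ka(x,y):=x^\alpha y^\beta z^\gamma,\qquad
  \la f,g\ra_\ka:=\int_\triangle fg\,\varpi_\ka\,dx\,dy .
$$
We write $\|\cdot\|_\ka$ for the norm of $L^2(\varpi_\ka)$ and $\Pi_n$ for the polynomials of total degree
at most $n$, and we put
$$
  E_n(f)_\ka=E_n(f)_{\alpha,\beta,\gamma}:=\inf_{p\in\Pi_n}\|f-p\|_\ka .
$$
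Smoothness is measured by the derivatives along the edges of $\triangle$, each with its own weight:
$$
  \partial_1:=\partial_x,\quad \partial_2:=\partial_y,\quad \partial_3:=\partial_y-\partial_x;\qquad
  \phi_1:=\sqrt{xz},\quad \phi_2:=\sqrt{yz},\quad \phi_3:=\sqrt{xy}.
$$

Without a weight, the rate of best approximation on a simplex is described by the moduli of smoothness
of \cite{DT,To}. With a Jacobi weight, it is described in \cite{X05} by a $K$-functional built from powers
of the second order operator that has the orthogonal polynomials as eigenfunctions. A more explicit
$K$-functional, which goes back to \cite{BX} in the unweighted case, is
\begin{equation}\label{eq:K}
  K_r^*(f;t)_\ka:=\inf_g\Big\{\|f-g\|_\ka+t^r\sum_{i=1}^3\|\phi_i^r\partial_i^rg\|_\ka\Big\}.
\end{equation}
Feng, Krattenthaler and Xu obtained the direct estimate for $K_r^*$ from their main theorem
\cite[Theorem~3.1]{FKX}, which asserts that, for $n\ge3r$,
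\begin{multline}\label{eq:FKX}
  E_n(f)_{\alpha,\beta,\gamma}\le\frac{c}{n^r}\big[E_{n-r}(\partial_1^rf)_{\alpha+r,\beta,\gamma+r}
   +E_{n-r}(\partial_2^rf)_{\alpha,\beta+r,\gamma+r}\\
   +E_{n-r}(\partial_3^rf)_{\alpha+r,\beta+r,\gamma}\big],
\end{multline}
with $c$ independent of $n$ and $f$. Their proof, the only one we know of, expands $f$ in an explicit
orthogonal basis and recovers its coefficients from those of the derivatives by solving a $2r\times2r$
linear system. The determinant of that system is evaluated by means of a multiple hypergeometric summation.

The difficulty in \eqref{eq:FKX} is that no mixed derivatives appear on the right. When all products
$\partial_{i_1}\cdots\partial_{i_s}$ are admitted, an exact identity for orthogonal polynomials is
available (Lemma~\ref{lem:identity}), and it is not new. Its first order case is the weak form of the
classical differential equation, and it underlies the Jackson and Bernstein inequalities in
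\cite{BS,GX}. Higher order versions occur in the work of Berdysheva, Jetter and St\"ockler \cite{BJS} and
of Li and Shen \cite{LS}. The commutation of derivatives with orthogonal projections
(Lemma~\ref{lem:commute}) is also known, from \cite{X17}, and is used in \cite{FKX}. We prove both facts
below, so that nothing depends on these references.

Our contribution is the step that removes the mixed derivatives (Lemma~\ref{lem:key}). We use the identity
at order $3r-2$ instead of order $r$. A product of $3r-2$ edge derivatives must contain some
$\partial_i^r$, and the same identity, applied to the $r$-th derivative, removes the remaining $2r-2$
factors. The pigeonhole observation is the familiar one by which a sum of commuting nilpotents is shown to
be nilpotent; we have not seen it used for this problem. The result (Theorem~\ref{thm:main}) is
\eqref{eq:FKX} with $c=4^r$, for all positive $n\ge3r-3$. No basis of orthogonal polynomials is needed.

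The three lemmas occupy Section~\ref{sec:2}, and the theorem is deduced from them in
Section~\ref{sec:3}. Section~\ref{sec:4}, which is not needed for \eqref{eq:FKX}, carries the argument over
to higher dimensions.

\section{Derivatives of orthogonal polynomials on the triangle}\label{sec:2}

Let $\CV_m(\varpi_\ka)$ be the orthogonal complement of $\Pi_{m-1}$ in $\Pi_m$ with respect to
$\la\cdot,\cdot\ra_\ka$, where $\Pi_m=\{0\}$ for $m<0$. Let $\proj_m^\ka$ and $S_m^\ka$ be the orthogonal
projections of $L^2(\varpi_\ka)$ onto $\CV_m(\varpi_\ka)$ and $\Pi_m$, so that
$\proj_m^\ka=S_m^\ka-S_{m-1}^\ka$. Polynomials are dense in $L^2(\varpi_\ka)$, and hence
\begin{equation}\label{eq:parseval}
  E_n(f)_\ka^2=\sum_{m>n}\|\proj_m^\ka f\|_\ka^2 .
\end{equation}
We set
$$
  \sigma:=\alpha+\beta+\gamma>-3,\qquad \tau_1:=(1,0,1),\quad\tau_2:=(0,1,1),\quad\tau_3:=(1,1,0),
$$
so that $\phi_i^2\varpi_\ka=\varpi_{\ka+\tau_i}$. Derivatives are taken in the sense of distributions in the
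interior of $\triangle$, and $r$ is always a positive integer.

\begin{lem}\label{lem:commute}
Let $i\in\{1,2,3\}$, $f\in L^2(\varpi_\ka)$ and $\partial_i^rf\in L^2(\varpi_{\ka+r\tau_i})$. Then, for all $m$,
\begin{equation}\label{eq:commute}
  \partial_i^r\proj_m^\ka f=\proj_{m-r}^{\ka+r\tau_i}\partial_i^rf .
\end{equation}
In particular, $\partial_i$ maps $\CV_m(\varpi_\ka)$ into $\CV_{m-1}(\varpi_{\ka+\tau_i})$.
\end{lem}

\begin{proof}
We take $i=3$; the other cases only permute the roles of $x,y,z$. For $q\in\Pi_{m-r}$, let
$$
  q^*:=(-1)^r\varpi_\ka^{-1}\,\partial_i^r\big(q\,\varpi_{\ka+r\tau_i}\big).
$$
Since $\partial_3z=0$, the Leibniz rule shows that $q^*$ is a linear combination of the polynomials
$x^{r-a}y^{r-b}\partial_3^cq$ with $a+b+c=r$. Thus $q^*\in\Pi_m$. We claim that
\begin{equation}\label{eq:parts}
  \la\partial_i^rf,q\ra_{\ka+r\tau_i}=\la f,q^*\ra_\ka .
\end{equation}
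Choose a smooth function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and put
$$
  u_\eps:=q\,\varpi_{\ka+r\tau_i}\,\eta(x/\eps)\,\eta(y/\eps)\,\eta(z/\eps).
$$
This is a test function in the interior of $\triangle$, so
$\int(\partial_i^rf)\,u_\eps=(-1)^r\int f\,\partial_i^ru_\eps$. For each $j$, the function
$t^j\frac{d^j}{dt^j}\eta(t/\eps)$ is bounded uniformly in $t,\eps>0$. The Leibniz rule therefore gives
$|u_\eps|\le C\varpi_{\ka+r\tau_i}$ and $|\partial_i^ru_\eps|\le C\varpi_\ka$, with $C$ independent of
$\eps$. As the weights are integrable, $f\in L^1(\varpi_\ka)$ and
$\partial_i^rf\in L^1(\varpi_{\ka+r\tau_i})$. So \eqref{eq:parts} follows by dominated convergence as
$\eps\to0$.

Apply \eqref{eq:parts} to $f-S_m^\ka f$, which is orthogonal to $\Pi_m$. It shows that
$\partial_i^rf-\partial_i^rS_m^\ka f$ is orthogonal to $\Pi_{m-r}$ in $L^2(\varpi_{\ka+r\tau_i})$. Since
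$\partial_i^rS_m^\ka f\in\Pi_{m-r}$, this means that
$\partial_i^rS_m^\ka f=S_{m-r}^{\ka+r\tau_i}\partial_i^rf$. Subtracting the same relation for $m-1$ gives
\eqref{eq:commute}.
\end{proof}

Now fix $P\in\CV_m(\varpi_\ka)$. To each word $w=i_1\cdots i_s$ of length $|w|=s$ in the letters $1,2,3$
we attach the nonnegative number
$$
  N(w):=\|\partial_{i_1}\cdots\partial_{i_s}P\|^2_{\ka+\tau_{i_1}+\cdots+\tau_{i_s}} .
$$
For the empty word this is $\|P\|_\ka^2$. Because the $\partial_i$ commute, $N(w)$ does not depend on the
order of the letters of $w$. We write $uv$ for the concatenation of two words, and we put
\begin{equation}\label{eq:mu}
  \mu_j:=(m-j)(m+j+\sigma+2),\qquad 0\le j<m .
\end{equation}
These numbers are positive, since $\sigma>-3$.

\begin{lem}\label{lem:identity}
If $u$ is a word of length $j$ and $j\le s\le m$, then
\begin{equation}\label{eq:identity}
  \sum_{|v|=s-j}N(uv)=\mu_j\mu_{j+1}\cdots\mu_{s-1}\,N(u),
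\end{equation}
where an empty product equals $1$.
\end{lem}

\begin{proof}
By \eqref{eq:parts} with $r=1$, $f=P$ and $q=\partial_iP$, we have
$\sum_i\|\partial_iP\|_{\ka+\tau_i}^2=-\la P,\CD P\ra_\ka$, where
\begin{align*}
  \CD:=\varpi_\ka^{-1}\sum_{i=1}^3\partial_i\,\varpi_{\ka+\tau_i}\,\partial_i
   ={}& x(1-x)\partial_x^2-2xy\,\partial_x\partial_y+y(1-y)\partial_y^2\\
   &+\big(\alpha+1-(\sigma+3)x\big)\partial_x+\big(\beta+1-(\sigma+3)y\big)\partial_y .
\end{align*}
Up to terms of lower degree, $\CD$ multiplies each monomial of degree $m$ by $-m(m+\sigma+2)$. Since $P$ is
orthogonal to $\Pi_{m-1}$, we obtain
\begin{equation}\label{eq:first}
  \sum_{i=1}^3\|\partial_iP\|_{\ka+\tau_i}^2=m(m+\sigma+2)\,\|P\|_\ka^2 .
\end{equation}
Let $u=i_1\cdots i_j$ with $j<m$. By Lemma~\ref{lem:commute}, $\partial_{i_1}\cdots\partial_{i_j}P$ belongs
to $\CV_{m-j}(\varpi_{\ka'})$, where $\ka'=\ka+\tau_{i_1}+\cdots+\tau_{i_j}$ has coordinate sum
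$\sigma+2j$. For this polynomial, \eqref{eq:first} reads
$$
  N(u1)+N(u2)+N(u3)=\mu_jN(u).
$$
Iterating this relation gives \eqref{eq:identity}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
If $m\ge3r-2$ and $P\in\CV_m(\varpi_\ka)$, then
$$
  \mu_0\cdots\mu_{r-1}\,\|P\|_\ka^2\le\binom{3r-2}{r}\sum_{i=1}^3\|\partial_i^rP\|_{\ka+r\tau_i}^2 .
$$
\end{lem}

\begin{proof}
Let $s=3r-2$, and let $i^r$ be the word consisting of $r$ copies of the letter $i$. Every word of length
$s$ has the same letter in some $r$ of its positions. There are $\binom sr$ choices of these positions and,
as $N$ ignores the order of the letters, we may move them to the front. Therefore
$$
  \sum_{|w|=s}N(w)\le\binom sr\sum_{i=1}^3\ \sum_{|v|=s-r}N(i^rv).
$$
Evaluating both sides by \eqref{eq:identity}, we find
$$
  \mu_0\cdots\mu_{s-1}\,\|P\|_\ka^2\le\binom sr\,\mu_r\cdots\mu_{s-1}\sum_{i=1}^3N(i^r).
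$$
It remains to cancel the positive factor $\mu_r\cdots\mu_{s-1}$.
\end{proof}

\section{Best approximation in the weighted $L^2$ space}\label{sec:3}

As in \cite{FKX}, the Sobolev space $W_2^r(\varpi_\ka)$ consists of those $f\in L^2(\varpi_\ka)$ for which
$\phi_i^r\partial_i^rf\in L^2(\varpi_\ka)$, or equivalently $\partial_i^rf\in L^2(\varpi_{\ka+r\tau_i})$,
for $i=1,2,3$. Nothing is assumed about mixed derivatives or derivatives of lower order.

\begin{thm}\label{thm:main}
Let $\alpha,\beta,\gamma>-1$, and let $r$ and $n$ be positive integers with $n\ge3r-3$. Then every
$f\in W_2^r(\varpi_\ka)$ satisfies
$$
  E_n(f)_\ka\le\frac{4^r}{n^r}\bigg(\sum_{i=1}^3E_{n-r}(\partial_i^rf)_{\ka+r\tau_i}^2\bigg)^{1/2}.
$$
In particular, \eqref{eq:FKX} holds with $c=4^r$.
\end{thm}

\begin{proof}
Let $m>n$, so that $m\ge3r-2$. For $0\le j\le r-1$ we have $j\le n/3$. The two factors in \eqref{eq:mu}
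thus exceed $2n/3$ and $n$, respectively, and $\mu_j\ge2n^2/3$. Moreover, $\binom{3r-2}{r}\le8^r$.
Lemma~\ref{lem:key} for $P=\proj_m^\ka f$, together with \eqref{eq:commute}, now gives
$$
  \|\proj_m^\ka f\|_\ka^2\le\frac{12^r}{n^{2r}}\sum_{i=1}^3
    \big\|\proj_{m-r}^{\ka+r\tau_i}\partial_i^rf\big\|_{\ka+r\tau_i}^2 .
$$
Sum over $m>n$, apply \eqref{eq:parseval} on both sides, and use $12<4^2$.
\end{proof}

The direct estimate for the $K$-functional \eqref{eq:K}, in which $g$ ranges over $W_2^r(\varpi_\ka)$,
follows in the usual way.

\begin{cor}
For $f\in L^2(\varpi_\ka)$ and positive integers $n\ge3r-3$,
$$
  E_n(f)_\ka\le4^r\,K_r^*(f;n^{-1})_\ka .
$$
\end{cor}

\begin{proof}
For $g\in W_2^r(\varpi_\ka)$ we have $E_n(f)_\ka\le\|f-g\|_\ka+E_n(g)_\ka$ and
$E_{n-r}(\partial_i^rg)_{\ka+r\tau_i}\le\|\phi_i^r\partial_i^rg\|_\ka$. Apply Theorem~\ref{thm:main} to $g$
and take the infimum.
\end{proof}

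\begin{rem}
Theorem~\ref{thm:main} remains true, with the same constant, if each weight is normalized to have integral
$1$, as it is in the inner product of \cite{FKX}. Indeed, $\varpi_{\ka+r\tau_i}\le\varpi_\ka$ on $\triangle$.
\end{rem}

\begin{rem}
Some lower bound on $n$ is necessary, although we do not claim that $3r-3$ is the best one. If $r=2k+1$,
then the polynomial $(xy(x+y))^k$ is annihilated by $\partial_1^r$, $\partial_2^r$ and $\partial_3^r$, so
\eqref{eq:FKX} fails for $n<3k$.
\end{rem}

\section{An extension to the simplex}\label{sec:4}

Let $d\ge2$ and $x_0:=1-x_1-\cdots-x_d$. On the simplex $\{x\in\mathbb R^d: x_0,\dots,x_d\ge0\}$, consider
the weight $\varpi_\ka:=x_0^{\ka_0}\cdots x_d^{\ka_d}$ with all $\ka_i>-1$, and define $E_n(f)_\ka$ as
before. In this section $\partial_i:=\partial/\partial x_i$ for $1\le i\le d$, and $\partial_0:=0$. The
simplex has $L:=\binom{d+1}2$ edges. To the edge $(i,j)$, $0\le i<j\le d$, belong the derivative
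$\partial_{i,j}:=\partial_j-\partial_i$ and the vector $\tau_{i,j}$ determined by
$\varpi_{\ka+\tau_{i,j}}=x_ix_j\varpi_\ka$.

\begin{thm}
Let $r$ and $n$ be positive integers with $n\ge L(r-1)$. If $f\in L^2(\varpi_\ka)$ and
$\partial_{i,j}^rf\in L^2(\varpi_{\ka+r\tau_{i,j}})$ for all $i<j$, then
$$
  E_n(f)_\ka\le\frac{(2d)^r}{n^r}
   \bigg(\sum_{0\le i<j\le d}E_{n-r}(\partial_{i,j}^rf)^2_{\ka+r\tau_{i,j}}\bigg)^{1/2}.
$$
\end{thm}

\begin{proof}
The operator $\partial_{i,j}$ sends $x_j$ to $1$ and $x_i$ to $-1$, and it annihilates the other $x_k$,
$0\le k\le d$. So Lemma~\ref{lem:commute} holds with the same proof, the cutoff now being
$\prod_{k=0}^d\eta(x_k/\eps)$. With $\sigma:=\ka_0+\cdots+\ka_d>-d-1$, the operator
$\varpi_\ka^{-1}\sum_{i<j}\partial_{i,j}\varpi_{\ka+\tau_{i,j}}\partial_{i,j}$ equals
$$
  \sum_{i=1}^dx_i\partial_i^2-\sum_{i,j=1}^dx_ix_j\partial_i\partial_j
   +\sum_{i=1}^d\big(\ka_i+1-(\sigma+d+1)x_i\big)\partial_i
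$$
(see also \cite[Section~5.3]{DX}). Up to terms of lower degree, it multiplies each monomial of degree $m$ by
$-m(m+\sigma+d)$. Hence Lemma~\ref{lem:identity} holds for words whose letters are the $L$ edges, with
$\mu_j=(m-j)(m+j+\sigma+d)$. A word of length $s=L(r-1)+1$ contains some letter at least $r$ times, so
Lemma~\ref{lem:key} holds for $m\ge s$ with the constant $\binom sr\le(eL)^r$. Since $L\ge3$, we again have
$\mu_j\ge2n^2/3$ for $m>n$ and $j\le r-1$. The proof of Theorem~\ref{thm:main} now applies with
$(3eL/2)^r$ in place of $12^r$. Finally, $L\le3d^2/4$ gives $3eL/2<(2d)^2$.
\end{proof}

\end{document}
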